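\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Parabolic Hardy Uncertainty Principle and Translations]{The Parabolic Hardy Uncertainty Principle, Convexity and Translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Escauriaza, Kenig, Ponce and Vega on the optimal Gaussian decay for heat equations with bounded complex potentials, including uniqueness at the end-point. Their inductive construction of weights is replaced by one convexity inequality for explicit Gaussians, averaged over translations. The estimate is obtained in interpolation form, with an explicit constant independent of the dimension.
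\end{abstract}
\maketitle

\section{Introduction}

In this paper we simplify the proof of the main result of \cite{ekpv16}, a sharp form of Hardy's uncertainty principle for parabolic evolutions.

Hardy's principle \cite{Hardy} limits the simultaneous decay of a function $f$ and of $\widehat f(\xi)=(2\pi)^{-n/2}\int_{\Rn}e^{-i\xi\cdot x}f(x)\,dx$. Its $L^2$ form is due to Cowling and Price \cite{CoPr}:

\smallskip
\emph{When $0<\alpha\beta\le 4$, no nonzero $f$ has both $e^{|x|^2/\beta^2}f$ and $e^{4|\xi|^2/\alpha^2}\widehat f$ in $L^2(\Rn)$.}
\smallskip

Applied to $f=e^{T\Delta}u_0$, it becomes a statement about the heat equation:

\smallskip
\emph{No nonzero $u_0$ in $L^2(\Rn)$ has $e^{|x|^2/4T}e^{T\Delta}u_0$ in $L^2(\Rn)$.}
\smallskip

Uniqueness results of this type can be proved with explicit kernels and complex analysis; see \cite{FM} for the free equations and \cite{CGM} for quadratic evolutions. To allow rough potentials, Escauriaza, Kenig, Ponce and Vega developed a real-variable method \cite{ekpv08,ekpv10,ekpv16}, which is surveyed in \cite{FM,FV}. For the equation
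\begin{equation}\label{E:heat}
\partial_tu=\Delta u+V(x,t)u,\ \text{in}\ \Rn\times(0,T),
\end{equation}
with $V$ bounded and complex-valued, they proved in \cite{ekpv08} that $u$ vanishes if $e^{|x|^2/\delta^2}u(T)$ is in $L^2(\Rn)$ for some $\delta<\sqrt T$. In \cite[Theorem 1]{ekpv16} they reached the sharp value $\delta=\sqrt{4T}$ and found the optimal decay at intermediate times. That result is the theorem below, except for the slightly stronger inequality \eqref{E:interp}, which our argument gives at no extra cost. Throughout, $\|\cdot\|$ is the norm of $L^2(\Rn)$.

\begin{theorem}\label{T:main}
Let $u\in C([0,T],L^2(\Rn))\cap L^2([0,T],H^1(\Rn))$ solve \eqref{E:heat}, with $M=\|V\|_{L^\infty(\Rn\times[0,T])}<+\infty$. Let $R>0$, write
\[
E_R(t)=\|e^{t|x|^2/4(t^2+R^2)}u(t)\|,\qquad \theta(t)=\frac{\arctan(t/R)}{\arctan(T/R)},
\]
and suppose that $E_R(T)<+\infty$. Then
\begin{equation}\label{E:interp}
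E_R(t)\le e^{TM+T^2M^2}\,\|u(0)\|^{1-\theta(t)}E_R(T)^{\theta(t)},\ \text{for}\ 0<t<T,
\end{equation}
and in particular
\begin{equation}\label{E:sum}
\sup_{[0,T]}E_R(t)\le e^{2(1+T^2M^2)}\left[\|u(0)\|+E_R(T)\right].
\end{equation}
If $e^{|x|^2/4T}u(T)$ is in $L^2(\Rn)$, then $u\equiv0$.
\end{theorem}

The weight is dictated by the caloric function $(t-iR)^{-n/2}e^{-|x|^2/4(t-iR)}$. Formally, \eqref{E:interp} follows from a log-convexity computation. The difficulty is to show that $E_R(t)$ is finite for $0<t<T$.

The only earlier proof that we know is the one in \cite{ekpv16}. It begins with a non-optimal decay estimate, obtained from the Appell transformation and a convexity theorem of \cite{ekpv08}. It then builds a sequence of weights $e^{a_k(t)|x|^2}$. At each step one solves two boundary value problems, modifies the resulting weight, and checks that a third order differential inequality survives. Finally one identifies the limit of the $a_k$.

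These steps can all be omitted. With $T=1$, we use only the weights
\[
e^{a_\lambda(t)|x-\xi|^2},\qquad a_\lambda(t)=\frac{\lambda t}{4(1+\lambda t^2)},\quad \xi\in\Rn,
\]
where $\lambda=1/R^2$ is the value to be reached. The class of equations \eqref{E:heat} is invariant under translations, so the convexity inequality holds for every center $\xi$ with the same constant. If $\lambda<1/R^2$, the spare decay of $u(1)$ pays for moving the center. Integration in $\xi$ then gives a weight \emph{of the same family} with a larger $\lambda$. The same step also starts the argument, because for $\lambda<0$ the weights are bounded and no decay has to be known in advance.

Several ingredients are borrowed. The log-convexity method goes back to Agmon and Nirenberg \cite{AN}, and Poon \cite{Poon} used it with the backward heat kernel as a weight. Our Lemmas \ref{L:smooth} and \ref{L:convex} are adapted from the simplest case of the calculations in \cite[Lemma 2]{ekpv10} and \cite[Section 2]{ekpv16}, the case in which the commutator term vanishes. The idea of gaining decay by a Gaussian integration in a parameter $\xi$ is also from \cite{ekpv10,ekpv16}. Averages of the backward heat kernel over its center appear, for other purposes, in \cite{CK,KX}. What we add is Lemma \ref{L:gain}, together with its use at a negative $\lambda$. In \cite{ekpv16} the terms containing $\xi$ are required to vanish at both ends of the time interval, and then the weights $a_\lambda$ yield no gain. Dropping that requirement at $t=1$ allows us to stay inside this explicit family.

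Section \ref{S:lemmas} contains three lemmas, and Section \ref{S:proof} derives Theorem \ref{T:main} from them. No result of the papers cited above is assumed.

\section{A few Lemmas}\label{S:lemmas}

In this section $T=1$, $u$ and $M$ are as in the first sentence of Theorem \ref{T:main}, and $(f,g)=\int_{\Rn}f\overline g\,dx$. For $\lambda\ge-\frac12$ and $0\le t\le1$, put
\[
\gamma_\lambda(t)=1+\lambda t^2,\qquad a_\lambda(t)=\frac{\lambda t}{4\gamma_\lambda(t)},\qquad
\theta_\lambda(t)=\int_0^t\frac{ds}{\gamma_\lambda}\Big/\int_0^1\frac{ds}{\gamma_\lambda}.
\]
For $t>0$, $a_\lambda(t)$ increases strictly with $\lambda$, since
\begin{equation}\label{E:diff}
a_\mu-a_\lambda=\frac{(\mu-\lambda)t}{4\gamma_\lambda\gamma_\mu}.
\end{equation}
We call a number $\mu\ge-\frac12$ \emph{admissible} if
\[
\sup_{[0,1]}\|e^{a_\mu(t)|x|^2}u(t)\|<+\infty.
\]
Thus $0$ is admissible. The first lemma is the convexity computation for smooth functions.

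\begin{lemma}\label{L:smooth}
Let $\lambda\ge-\frac12$, $\xi\in\Rn$, $0\le c<d\le1$ and $\e>0$. Suppose that $f=e^{a_\lambda|x-\xi|^2}v$ is in $C^\infty([c,d],\mathcal S(\Rn))$, and set
\[
g=e^{a_\lambda|x-\xi|^2}(\partial_t-\Delta)v,\qquad H=\|f\|^2+\e,\qquad p=\|g\|/\sqrt H.
\]
Then, for $c\le t\le d$ and $\vartheta=\int_c^t\gamma_\lambda^{-1}ds\big/\int_c^d\gamma_\lambda^{-1}ds$,
\[
H(t)\le H(c)^{1-\vartheta}H(d)^{\vartheta}\exp\Big(2\int_c^d(p+p^2)\,ds\Big).
\]
\end{lemma}

\begin{proof}
Translate so that $\xi=0$, and drop the subscript $\lambda$. As $a'+4a^2=\lambda/4\gamma^2$ and $4a=\gamma'/2\gamma$, we have $\partial_tf=Sf+Af+g$, where
\begin{equation}\label{E:SA}
S=\Delta+\frac{\lambda|x|^2}{4\gamma^2},\qquad A=-\frac{\gamma'}{2\gamma}\Big(x\cdot\nabla+\frac n2\Big).
\end{equation}
Here $S$ is symmetric and $A$ is skew-symmetric. From $[\Delta,x\cdot\nabla]=2\Delta$ and $[|x|^2,x\cdot\nabla]=-2|x|^2$,
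\[
[\gamma S,A]=-\gamma'\Delta+\frac{\lambda\gamma'|x|^2}{4\gamma^2}=-\partial_t(\gamma S).
\]
Since $2\re(Sf,Af)=([S,A]f,f)$, it follows that
\[
(\gamma Sf,f)'=2\gamma\re(Sf,Sf+g),\qquad H'=2\re(f,Sf+g).
\]
Let $q=(Sf,f)/H$ and $z=Sf-qf$, so that $(z,f)=\e q$. Then
\[
(\gamma q)'=\frac{2\gamma}H\re(z,Sf+g)=\frac{2\gamma}H\left(\|z\|^2+\e q^2+\re(z,g)\right)\ge-\frac{\gamma p^2}2.
\]
Define $G$ by
\[
G(c)=0,\qquad G'(t)=\frac1{2\gamma(t)}\int_c^t\gamma p^2\,ds-\frac{\re(f,g)}H,
\]
and let $F=\frac12\log H+G$. Then $\gamma F'=\gamma q+\frac12\int_c^t\gamma p^2\,ds$ is nondecreasing. This says that $F$ is a convex function of $\vartheta$, whence
\[
\log H(t)\le(1-\vartheta)\log H(c)+\vartheta\log H(d)+2\left(\vartheta G(d)-G(t)\right).
\]
Finally, $\gamma(s)\le2\gamma(t)$ for $0\le s\le t\le1$, and so
\[
\vartheta G(d)-G(t)\le\int_c^d|G'|\,ds\le\int_c^d(p^2+p)\,ds.\qedhere
\]
\end{proof}

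Strictly below an admissible value there is enough decay to apply this to $u$.

\begin{lemma}\label{L:convex}
Let $\lambda\ge-\frac12$ be smaller than some admissible number. Then, for $\xi\in\Rn$ and $0<t<1$,
\begin{equation}\label{E:convex}
\|e^{a_\lambda(t)|x-\xi|^2}u(t)\|\le e^{M+M^2}\|u(0)\|^{1-\theta_\lambda(t)}\|e^{a_\lambda(1)|x-\xi|^2}u(1)\|^{\theta_\lambda(t)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu>\lambda$ be admissible, $w=e^{a_\lambda|x-\xi|^2}$ and $f=wu$. Fix $0<c<d<1$, and let $\eta_\rho$ be a standard mollifier of radius $\rho$ in $\R^{n+1}$. For small $\rho$ and $c\le t\le d$, set
\[
f_\rho=w\,(u*\eta_\rho),\qquad g_\rho=w\,(\partial_t-\Delta)(u*\eta_\rho)=w\,((Vu)*\eta_\rho).
\]
Because $a_\mu-a_\lambda$ has a positive minimum on $[c,d]$, there are $\delta,C>0$ such that, for all small $\rho$,
\[
e^{\delta|x|^2}w(x,t)\le Ce^{a_\mu(s)|y|^2},\ \text{when}\ c\le t\le d\ \text{and}\ |(x,t)-(y,s)|\le\rho.
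\]
Hence, for $h=u$ or $h=Vu$ and any space-time derivative $\partial^\alpha$,
\[
e^{\delta|x|^2}w\,|\partial^\alpha(h*\eta_\rho)|\le C\,\big(e^{a_\mu|x|^2}|h|\big)*|\partial^\alpha\eta_\rho|,\ \text{in}\ \Rn\times[c,d].
\]
The right-hand side is a bounded function, so $f_\rho\in C^\infty([c,d],\mathcal S(\Rn))$. With $\alpha=0$ we also see that $\|e^{\delta|x|^2}f_\rho(t)\|$ and $\|e^{\delta|x|^2}g_\rho(t)\|$ are bounded uniformly in $t$ and $\rho$. The tails in $x$ are therefore uniformly small, and convergence on bounded sets gives $f_\rho\to f$ in $C([c,d],L^2(\Rn))$ and $g_\rho\to Vf$ in $L^2(\Rn\times[c,d])$.

Apply Lemma \ref{L:smooth} to $f_\rho$. As $\rho\to0$, the corresponding functions $p$ converge in $L^2(c,d)$ to $\|Vf\|/(\|f\|^2+\e)^{1/2}\le M$. Letting $\e\to0$ afterwards, we get
\[
\|f(t)\|\le e^{M+M^2}\|f(c)\|^{1-\vartheta}\|f(d)\|^{\vartheta},\ \text{for}\ c<t<d.
\]

This gives \eqref{E:convex} as $c\to0$ and $d\to1$, provided that $f\in C([0,1],L^2(\Rn))$. For $\lambda\le0$ that is clear, because $w$ is continuous and bounded. For $\lambda>0$, the ratio $a_\mu/a_\lambda=(t^2+\lambda^{-1})/(t^2+\mu^{-1})$ has a minimum larger than $1$ on $[0,1]$. Thus $\sup_{[0,1]}\|w^{1+\sigma}u(t)\|<+\infty$ for some $\sigma>0$, and the functions $\min(w,j)u\in C([0,1],L^2(\Rn))$ converge to $f$ in $L^2(\Rn)$ at the rate $j^{-\sigma}$, uniformly in $t$.
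\end{proof}

The last lemma produces new admissible numbers by integrating \eqref{E:convex} over the centers.

\begin{lemma}\label{L:gain}
Suppose that $\Lambda>0$ and $\|e^{a_\Lambda(1)|x|^2}u(1)\|<+\infty$. Let $\lambda\in[-\frac12,\Lambda)$ be nonzero and smaller than some admissible number. Then every $\mu>\lambda$ with
\begin{equation}\label{E:gain}
\frac{\lambda\mu}{\mu-\lambda}>(1+\lambda)\,\frac{\lambda\Lambda}{\Lambda-\lambda}
\end{equation}
is admissible.
\end{lemma}

\begin{proof}
For $\nu>\lambda$ and $0<t\le1$, put
\[
m_\nu=\frac{\lambda\nu}{4(\nu-\lambda)},\qquad b_\nu(t)=tm_\nu-a_\lambda(t).
\]
By \eqref{E:diff}, $tm_\nu=a_\lambda a_\nu/(a_\nu-a_\lambda)$. Hence $b_\nu=a_\lambda^2/(a_\nu-a_\lambda)>0$, and completing the square in $\xi$ gives
\begin{equation}\label{E:square}
a_\lambda|x-\xi|^2-tm_\nu|\xi|^2=a_\nu|x|^2-b_\nu\Big|\xi+\frac{a_\lambda}{b_\nu}\,x\Big|^2.
\end{equation}

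First take $\nu=\Lambda$ and $t=1$. We find that $a_\lambda(1)|x-\xi|^2\le a_\Lambda(1)|x|^2+m_\Lambda|\xi|^2$. With Lemma \ref{L:convex}, this yields
\begin{equation}\label{E:centers}
\|e^{a_\lambda(t)|x-\xi|^2}u(t)\|^2\le Ce^{2\theta_\lambda(t)m_\Lambda|\xi|^2},\ \text{for}\ 0<t\le1,
\end{equation}
where $C$ is independent of $t$ and $\xi$. Since $\gamma_\lambda$ lies between $1$ and $1+\lambda$, we have $\theta_\lambda'\le1+\lambda$ if $\lambda>0$, and $\theta_\lambda'\ge1+\lambda$ if $\lambda<0$. As $m_\Lambda$ has the sign of $\lambda$, in both cases
\[
\theta_\lambda(t)m_\Lambda\le t(1+\lambda)m_\Lambda=t(m_\mu-\kappa),
\]
where $\kappa=m_\mu-(1+\lambda)m_\Lambda$ is positive by \eqref{E:gain}.

Now multiply \eqref{E:centers} by $e^{-2tm_\mu|\xi|^2}$ and integrate over $\xi\in\Rn$. Tonelli's theorem and \eqref{E:square} with $\nu=\mu$ give
\[
\Big(\frac{\pi}{2b_\mu(t)}\Big)^{n/2}\|e^{a_\mu(t)|x|^2}u(t)\|^2\le C\Big(\frac{\pi}{2\kappa t}\Big)^{n/2}.
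\]
The ratio $b_\mu(t)/t=m_\mu-\lambda/4\gamma_\lambda(t)$ is bounded, so $\mu$ is admissible.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

\begin{proof}
Replacing $u$ by $u(\sqrt T\,x,Tt)$ changes $T$, $R$ and $M$ into $1$, $R/T$ and $TM$, so we may take $T=1$. Put $\Lambda=1/R^2$. Then $a_\Lambda(t)=t/4(t^2+R^2)$ and $\theta_\Lambda=\theta$. Let $\lambda^*\in[0,+\infty]$ be the supremum of the admissible numbers. We claim that $\lambda^*\ge\Lambda$.

Since $0$ is admissible, Lemma \ref{L:gain} applies with $\lambda=-\frac12$. The right-hand side of \eqref{E:gain} is then negative, and the left-hand side tends to $0$ as $\mu\to0^+$. Hence $\lambda^*>0$.

If $\lambda^*<\Lambda$, take $\lambda=\lambda^*-\e$ and $\mu=\lambda^*+\e$. As $\e\to0^+$, the left-hand side of \eqref{E:gain} tends to $+\infty$ and the right-hand side stays bounded. So $\lambda^*+\e$ is admissible for small $\e$. This contradiction proves the claim.

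Consequently \eqref{E:convex} holds for all $0<\lambda<\Lambda$. Take $\xi=0$ and let $\lambda$ increase to $\Lambda$. Monotone convergence gives \eqref{E:interp}. Then \eqref{E:sum} follows, because $X^{1-\theta}Y^\theta\le X+Y$ for $X,Y\ge0$ and $M+M^2\le2(1+M^2)$.

Suppose finally that $e^{|x|^2/4}u(1)\in L^2(\Rn)$. Then \eqref{E:sum} holds for every $R>0$, and its right-hand side is at most a constant $C$ independent of $R$. Letting $R\to0^+$ gives $\|e^{|x|^2/4t}u(t)\|\le C$ for $0<t\le1$. For each $r>0$,
\[
\|u(0)\|_{L^2(|x|>r)}=\lim_{t\to0^+}\|u(t)\|_{L^2(|x|>r)}\le\lim_{t\to0^+}Ce^{-r^2/4t}=0.
\]
Thus $u(0)=0$. By \eqref{E:interp} and the continuity of $u$ at $t=1$, $u\equiv0$.
\end{proof}

\begin{remark}
Remark 1 of the arXiv version of \cite{ekpv16} states, without proof, a variant of \eqref{E:sum} with $x_1^2$ in place of $|x|^2$. It is not part of Theorem \ref{T:main}, and we leave it out because for $n\ge2$ that inequality fails, with any constant, even when $V=0$.

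To see this, take $T=R=1$ and $\gamma=1+t^2$. Let $L$ be a self-adjoint extension of the real symmetric operator $\partial_y^2+y^2/4$ on $C_0^\infty(\R)$. Since $L$ is unbounded above, there are arbitrarily large $k$ for which its spectral subspace for $[k,k+1]$ contains a unit vector $\varphi$. The function
\[
f(x_1,t)=\gamma^{-1/4}\big(e^{(\arctan t)L}\varphi\big)(x_1/\sqrt\gamma)
\]
solves $\partial_tf=Sf+Af$, with $S$ and $A$ as in \eqref{E:SA} for $n=\lambda=1$. So $e^{-a_1(t)x_1^2}f$ is a caloric function in $C([0,1],L^2(\R))$. Let $u$ be its product with $e^{t\Delta}\psi(x_2,\dots,x_n)$, where $\psi$ is a unit vector of $L^2(\R^{n-1})$ and $\widehat\psi$ is supported in $\pi k/4\le|\zeta|^2\le\pi k/4+1$. Then
\[
\Big|\log\|e^{a_1(t)x_1^2}u(t)\|-k\Big(\arctan t-\frac{\pi t}4\Big)\Big|\le1,\ \text{for}\ 0\le t\le1.
\]
As $k\to+\infty$, the weighted norm stays bounded at $t=0$ and $t=1$ but is unbounded at $t=\frac12$. This example concerns only the estimate, not the corresponding uniqueness statement.
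\end{remark}

\end{document}
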